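\documentclass{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered,vlined]{algorithm2e}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}

\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bW}{\mathbf{W}}

\title{$7/3$-Approximate Weighted EFX Allocations for Additive Chores}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the allocation of indivisible chores to agents with additive costs and arbitrary weights. Weighted envy-freeness up to any item (WEFX) can be unattainable already for two agents, and the $2$-EFX theorem of Garg and Murhekar requires equal weights. We prove that a $7/3$-WEFX allocation exists for any number of agents and any weights. If a single chore may be left unallocated, the ratio improves to $2$. Both results hold in a stronger form: every agent with two or more chores meets the bound without removing any chore. The proof uses a market with a cap on payments, from which the agents withdraw in order of weight. Its equilibrium treats all but one agent fairly, and we accommodate the last agent by passing chores along a forest.
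\end{abstract}

\section{Introduction}

Dividing indivisible tasks among agents who disagree about their difficulty is a basic problem in fair allocation. There is a set $M$ of $m$ chores and a set $N$ of $n$ agents, each with an additive cost function. Often the agents do not carry equal obligations: a full-time employee is expected to do more than a part-time one. This is modeled by giving every agent a weight and comparing bundles by their cost per unit of weight~\cite{CISZ21}.

Since envy cannot always be avoided, two relaxations have become standard. Under envy-freeness up to one item (EF1), an agent's envy must vanish after some chore is removed from her bundle. Under envy-freeness up to any item (EFX)~\cite{CKMPSW19}, it must vanish whichever chore is removed. The weighted versions are called WEF1 and WEFX.

WEF1 allocations of chores can be found in polynomial time~\cite{SHY24,WZZ23}, and Mahara~\cite{Mahara26} proves that WEF1 is compatible with Pareto optimality. WEFX is much more demanding. Springer et al.~\cite{SHY24} give a two-agent instance in which the best approximation ratio is about $1.272$. Lin et al.~\cite{LWZ26} show that WEFX allocations exist for binary costs, but may fail to exist for bi-valued costs.

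With equal weights, exact EFX can also fail~\cite{HT26}, but good approximations are known. Zhou and Wu~\cite{ZW24} obtain the ratio $O(n^2)$, Garg et al.~\cite{GMQ25} obtain $4$, and Garg and Murhekar~\cite{GM25} obtain $2$. For arbitrary weights, to our knowledge, no constant ratio has been published. We ask how much of the unweighted guarantee survives when the weights are arbitrary.

\subsection{Our Results and Techniques}

We first show that the ratio $2$ survives if one chore can be set aside.

\medskip\noindent
{\bf Result 1} (Theorem~\ref{thm:partial}){\bf .}
{\em Every weighted instance with additive costs has a $2$-WEFX partial allocation in which at most one chore is unallocated.}
\medskip

Our main result allocates all chores.

\medskip\noindent
{\bf Result 2} (Theorem~\ref{thm:main}){\bf .}
{\em Every weighted instance with additive costs has a $7/3$-WEFX allocation.}
\medskip

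Both are existence results. We do not give a polynomial-time algorithm, and we do not reach the ratio $2$ for complete allocations.

The unweighted ratios $4$ and $2$ rely on a \emph{chore swap}, in which an envious agent takes another agent's entire bundle and gives back a single chore. This operation is due to Garg et al.~\cite{GMQ25}, and is applied to integral market equilibria by Lin et al.~\cite{LWZ25} and by Garg and Murhekar~\cite{GM25}. With weights it can fail in two ways. If the envied agent has the larger weight, her bundle may be too large for the envious agent, and the single chore may be too small a share for her.

We therefore decide inside the market who receives a single chore. An artificial participant, the \emph{pool}, collects the chores of highest payment. The agents withdraw from the market one at a time, from the smallest weight to the largest, and each withdrawn agent takes one chore from the pool. A fixed-point argument determines the payments together with the moment at which the withdrawals stop. At most one agent, the \emph{pivot}, is then partly withdrawn. Our use of a fixed point, a perturbation that makes the support acyclic, and top-down rounding follows Mahara~\cite{Mahara26}. The cap on payments plays a role similar to the earning restriction of Garg et al.~\cite{GMQ25}.

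Giving the pivot's bundle to the agent who finds it cheapest displaces at most one chore, which yields Result~1. For Result~2 we pass the displaced chore along ties of the market, a device familiar from Barman et al.~\cite{BKV18}. If this gets stuck, we show that the pivot can be given a slightly undersized bundle to which nobody objects.

\subsection{Other Related Work}

The review by Suksompong~\cite{Suk25} covers weighted fair division in general. We mention two nearby lines of work.

\paragraph{Computing Approximate EFX Allocations.}
For equal weights, Qin et al.~\cite{QFLLC26} and Murhekar~\cite{Mur26} compute $(3+\varepsilon)$-EFX allocations of chores in polynomial time. For costs in $\{1,k\}$, Lin et al.~\cite{LWZ25} compute allocations that are $(2-1/k)$-EFX and Pareto optimal.

\paragraph{Share-Based Fairness with Weights.}
Weighted proportionality up to any item is always achievable for chores~\cite{ALMWZ24}, and so is a constant approximation of the weighted maximin share~\cite{LWX25}. These notions only bound an agent's own cost from above. WEFX also requires every other bundle to be large enough in her eyes.

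\section{Preliminary}

Let $N=\{1,\dots,n\}$, with weights $0<w_1\le\dots\le w_n$. Agent $k$ has cost $c_k(e)\ge0$ for chore $e$, and $c_k(S)=\sum_{e\in S}c_k(e)$. We abbreviate $S\cup\{e\}$ to $S+e$ and $S\setminus\{e\}$ to $S-e$. A \emph{partial allocation} $\bX=(X_1,\dots,X_n)$ consists of disjoint subsets of $M$. It is an \emph{allocation} if they cover $M$.

\begin{definition}[$\alpha$-WEFX]
For $\alpha\ge1$, a (partial) allocation $\bX$ is $\alpha$-WEFX if for all $i,k\in N$ and all $e\in X_i$,
\[
\frac{c_i(X_i-e)}{w_i}\le\alpha\cdot\frac{c_i(X_k)}{w_k}.
\]
\end{definition}

\begin{definition}[$\alpha$-Fair]
A (partial) allocation $\bX$ is $\alpha$-fair if $c_i(X_i)/w_i\le\alpha\cdot c_i(X_k)/w_k$ for all $i,k\in N$ with $|X_i|\ge2$.
\end{definition}

An $\alpha$-fair (partial) allocation is $\alpha$-WEFX. Both properties are unaffected if we rescale the costs of one agent, or rescale all weights by a common factor.

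\paragraph{The Pool.}
We add a participant $0$, called the \emph{pool}, with $c_0(e)=1$ for all $e\in M$. The elements of $N_0=N\cup\{0\}$ are called \emph{nodes}. A \emph{fractional allocation} is a vector $x\ge0$ with $\sum_{k\in N_0}x_{ke}=1$ for every $e\in M$. Its \emph{support} is the bipartite graph that joins $k$ and $e$ when $x_{ke}>0$. A chore with two or more neighbors in the support is \emph{shared}.

\begin{definition}[Generic Instances]
An instance is generic if $m>n\ge2$, all costs are positive, and
\[
\prod_{\ell=1}^r c_{k_\ell}(e_\ell)\ne\prod_{\ell=1}^r c_{k_{\ell+1}}(e_\ell)
\]
for all $r\ge2$, distinct nodes $k_1,\dots,k_r$ and distinct chores $e_1,\dots,e_r$, where $k_{r+1}=k_1$.
\end{definition}

\begin{lemma}\label{lem:generic}
Fix $\alpha\ge1$ and $u\ge0$. If every generic instance has an $\alpha$-fair partial allocation with at most $u$ unallocated chores, then so does every instance.
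\end{lemma}
\begin{proof}
The case $n=1$ is trivial. If $m\le n$, give the chores to distinct agents. Otherwise, each equality excluded by genericity is a nontrivial polynomial equation in the agents' costs. Hence the instance is a limit of generic instances with the same weights. There are finitely many partial allocations, so one of them works along an infinite subsequence. The inequalities defining $\alpha$-fairness are weak and pass to the limit.
\end{proof}

From now on the instance is generic.

\section{\texorpdfstring{$2$}{2}-WEFX Allocations with One Unallocated Chore}

In this section we construct the equilibrium used for both results, round it, and derive Result~1.

\subsection{An Equilibrium with Capped Payments}

For a fractional allocation $x$ and a node $k$, let
\[
F_k=\{e\in M:x_{ke}=1\},\qquad C_k=\{e\in M:x_{ke}>1/2\}.
\]
Note that $F_k\subseteq C_k$ and that the sets $C_k$ are pairwise disjoint. For payments $p(e)$ we write $p(S)=\sum_{e\in S}p(e)$.

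\begin{lemma}\label{lem:fractional}
Either a $2$-fair allocation exists, or, after rescaling costs and weights, there are payments $p:M\to(0,1]$, a fractional allocation $x$, and a partition $N=D\cup J\cup A$ with $|J|\le1$ and $A\ne\emptyset$, such that:
\begin{enumerate}
\item[(1)] $w_k\le1$ for $k\in D$, $w_k=1$ for $k\in J$, and $w_k\ge1$ for $k\in A$.
\item[(2)] The support of $x$ is a forest in which the agents of $D$ are isolated.
\item[(3)] For $k\in A\cup J\cup\{0\}$ and $e\in M$ we have $c_k(e)\ge p(e)$, with equality if $x_{ke}>0$.
\item[(4)] $p(F_k)\le w_k\le p(C_k)$ for $k\in A$, and $p(F_k)\le1$ for $k\in J$.
\item[(5)] $|F_0|\le|D|$ and $|C_0|\ge|D|+|J|$.
\end{enumerate}
\end{lemma}

\begin{proof}
A parameter $\theta\in[0,2n-1]$ records the progress of the withdrawals. For $k\in N$ let
\[
s_k=\min\{1,\max\{0,\theta-(2k-1)\}\},\qquad b_k=(1-s_k)w_k,
\]
and let $d=\sum_{k\in N}s_k$. Thus $s_k$ rises from $0$ to $1$ on $[2k-1,2k]$. At most one $s_k$ is fractional, and $s_n=0$ always. Let $\kappa$ be the function of $\theta$ that is linear between consecutive integers, with $\kappa(0)=0$, $\kappa(2k-1)=w_k$ for $k\le n$, and $\kappa(2k)=w_k$ for $k<n$. It is non-decreasing, so
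\begin{equation}\label{eq:kappa}
s_k>0\ \Rightarrow\ w_k\le\kappa,\qquad\qquad s_k<1\ \Rightarrow\ w_k\ge\kappa.
\end{equation}

Consider tuples $(x,\tau,t_0,\theta)$, where $x$ is a fractional allocation, $\tau$ is a probability vector on $N$, and $t_0\in[0,1]$. They form a compact convex set. Put $t_k=(1-t_0)\tau_k$ for $k\in N$, and let $\phi(y)=\max\{0,2y-1\}$. Define
\begin{align*}
\pi(e)&=\Big(\max_{k\in N_0}\frac{t_k}{c_k(e)}\Big)^{-1}, &
g_k&=\sum_{e\in M}\pi(e)\big((1-s_k)\phi(x_{ke})+s_kx_{ke}\big)\quad(k\in N),\\
g_0&=\sum_{e\in M}\phi(x_{0e}), &
\rho&=\frac{\sum_{k\in N}g_k}{\sum_{k\in N}b_k}.
\end{align*}
These quantities are continuous in the tuple, because $\sum_{k\in N_0}t_k=1$ and $b_n>0$. Map the tuple to the set of all $(x',\tau',t_0',\theta')$ such that
\begin{itemize}
\item $x'$ maximizes $\sum_{k\in N_0}\sum_{e\in M}x'_{ke}\,t_k/c_k(e)$;
\item $\tau'$ minimizes $\sum_{k\in N}\tau'_k(g_k-\rho b_k)$;
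\item $t_0'$ minimizes $t_0'(g_0-d)$;
\item $\theta'$ minimizes $\theta'(\rho\kappa t_0-1)$.
\end{itemize}
Each objective is linear in the primed variables and has continuous coefficients. The correspondence therefore has nonempty convex values and a closed graph. By Kakutani's theorem~\cite{Kak41} it has a fixed point, which we now fix.

If $x_{ke}>0$, then $k$ attains the maximum in the definition of $\pi(e)$, so $t_k>0$ and $c_k(e)=t_k\pi(e)$. Multiplying these equalities around a cycle would contradict genericity. Hence the support is a forest. We also have the following three facts.
\begin{itemize}
\item $g_0=d$. If $g_0>d$, then $t_0=0$ and hence $g_0=0$. If $g_0<d$, then $t_0=1$, the pool holds everything, and $g_0=m>d$. Both are contradictions.
\item $g_k=\rho b_k$ for all $k\in N$. The differences $g_k-\rho b_k$ sum to zero. A positive difference would not be the smallest, which forces $\tau_k=0$ and $g_k=0$, a contradiction.
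\item $\rho\kappa t_0\le1$, since otherwise $\theta=0$ and $\kappa=0$.
\end{itemize}
In particular, $s_k=1$ implies $g_k=0$, and then $x_{ke}=0$ for all $e$.

Suppose first that $\rho\kappa t_0<1$. Then $\theta=2n-1$ and $\kappa=w_n$. Only the pool and agent $n$ hold chores, and at most one chore is shared. Since $g_0=n-1$ and a shared chore contributes less than $1$ to $g_0$, we have $|F_0|=n-1$. Both nodes hold something, so $t_0,t_n>0$. Give one chore of $F_0$ to each agent $k<n$, and all other chores to agent $n$. Her cost is at most $t_n(\rho w_n+1/t_0)\le 2t_n/t_0$, while every chore of $F_0$ costs her at least $t_n/t_0$. As $w_n$ is the largest weight, this allocation is $2$-fair.

Suppose now that $\rho\kappa t_0=1$. Let $D$, $J$ and $A$ consist of the agents with $s_k=1$, $0<s_k<1$ and $s_k=0$, respectively. For $k\in A\cup J$ we have $g_k=\rho b_k>0$, and so $t_k>0$. Set $p=t_0\pi$, multiply $c_k$ by $t_0/t_k$ for $k\in A\cup J$, and divide all weights by $\kappa$. Property (1) follows from \eqref{eq:kappa}, and (2) was shown above. Property (3) follows from the definition of $\pi$, and its case $k=0$ gives $p\le1$. In the new units, the equation $g_k=\rho b_k$ reads
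\[
\sum_{e\in M}p(e)\big((1-s_k)\phi(x_{ke})+s_kx_{ke}\big)=(1-s_k)w_k.
\]
On $[0,1]$ we have $0\le\phi\le1$, with $\phi(1)=1$ and $\phi(y)=0$ for $y\le1/2$. This gives (4). It also gives $|F_0|\le d\le|C_0|$, which is (5) because $\lfloor d\rfloor=|D|$ and $\lceil d\rceil=|D|+|J|$.
\end{proof}

A $2$-fair allocation satisfies both of our theorems, so we assume the second alternative from now on. The agents of $A$ are \emph{active}. If $J\ne\emptyset$, its member $j$ is the \emph{pivot}. We say that $e$ is an \emph{MPB} (minimum pain-per-buck) chore of a node $k\notin D$ if $c_k(e)=p(e)$. The MPB chores of the pool are those of payment $1$.

\subsection{Rounding and Analysis}

\begin{lemma}\label{lem:integral}
There is a partition $\bX=(X_k)_{k\in A\cup J\cup\{0\}}$ of $M$ in which every node holds only MPB chores. Some nodes $k\in A\cup\{0\}$ have a distinguished chore $e_k\in X_k$, called the \emph{link} of $k$, and a \emph{successor} $\sigma(k)\in A\cup J\cup\{0\}$. Let $P_k=X_k-e_k$ if $k$ has a link, and $P_k=X_k$ otherwise. Then:
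\begin{enumerate}
\item[(1)] $|X_0|=|D|+|J|$.
\item[(2)] $p(P_k)\le w_k\le p(X_k)\le w_k+1$ for every $k\in A$.
\item[(3)] The link $e_k$ is also an MPB chore of $\sigma(k)$, and the arcs $k\to\sigma(k)$ form no cycle.
\item[(4)] If there is a pivot $j$, then $p(X_j)\le1$ and the pool has a link.
\end{enumerate}
\end{lemma}
\begin{proof}
Delete $D$ from the support and root every tree at a node. If there is a pivot, make her the root of her tree. If not, make the pool the root of its tree.

Process the nodes from the top down. Node $k$ starts with $F_k$, and with its parent chore if that chore was handed to it. The pivot takes nothing more. An active agent $k$ takes shared child chores in $C_k$, one at a time, while her payment is below $w_k$. The pool does the same while it has fewer than $|D|+|J|$ chores. Every shared child chore that $k$ does not take is handed to one of that chore's children, choosing the child with share above $1/2$ if there is one.

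No node takes a child chore that lies in $C_k$ for another node $k$. Hence a node that stayed below its target would hold all of $C_k$, contrary to Lemma~\ref{lem:fractional}(4) and (5). The pool does not overshoot: it starts with at most $|D|$ chores when $J=\emptyset$, and with at most $|D|+1$ otherwise. This proves (1) and $p(X_k)\ge w_k$.

If $k$ received a shared chore, let $e_k$ be the last one, and let $\sigma(k)$ be another neighbor of $e_k$ in the support. For $k\in A$, either $P_k=F_k$, or $e_k$ was taken while her payment was below $w_k$. Together with $p\le1$, this proves (2). Distinct nodes have distinct links, so a cycle of successors would give a cycle in the support. This proves (3). Finally, $X_j=F_j$ and $|F_0|<|X_0|$ give (4).
\end{proof}

Define the \emph{value} of a set $S\subseteq M$ by
\[
v(S)=\min_{k\in A}c_k(S).
\]
It is monotone, it satisfies $v(S)\ge p(S)$, and $v(S\cup T)\ge v(S)+v(T)$ for disjoint $S$ and $T$. If $S$ consists of MPB chores of one active agent, then $v(S)=p(S)$. When there is a pivot, we write $Z=X_j$.

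\begin{theorem}\label{thm:partial}
Every instance has a $2$-fair, and hence $2$-WEFX, partial allocation with at most one unallocated chore.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:generic} we may use the structure above. Every active agent $k$ has cost at most $w_k+1\le2w_k$, and her bundle costs at least $w_k$ to everyone in $A\cup J$. A chore of the pool costs at least $1$ to everyone in $A\cup J$, and the weights in $D\cup J$ are at most $1$. So if $J=\emptyset$, giving one chore of the pool to each agent of $D$ is $2$-fair.

Let $J=\{j\}$. If $v(Z)\ge1$, the pivot keeps $Z$, which costs her at most $1$. Each agent of $D$ gets one chore of the pool, and the remaining chore of the pool is unallocated. This is $2$-fair.

If $v(Z)<1$, give one chore of the pool to each agent of $D\cup\{j\}$, and choose $i\in A$ with $c_i(Z)=v(Z)$. If $p(P_i)+v(Z)\ge w_i$, give her $P_i\cup Z$ and leave her link, if any, unallocated. Otherwise give her $X_i\cup Z$. In both cases her bundle has value at least $w_i$ and costs her at most $w_i+1$, so the result is $2$-fair.
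\end{proof}

\section{\texorpdfstring{$7/3$}{7/3}-WEFX Allocations}

In this section we allocate every chore. Put
\[
\alpha=7/3,\qquad\beta=2/\alpha=6/7.
\]
Throughout the section we \emph{assume for contradiction that no $\alpha$-fair allocation exists}. By the proof of Theorem~\ref{thm:partial}, there is a pivot $j$.

\paragraph{High Level Idea.}
The gap between $2$ and $\alpha$ can be spent in two ways. We may let costs grow to $\alpha w_k$ while keeping all values at least $w_k$. Or we may keep costs at most $2w_k$ and let values fall to $\beta w_k$. We try the first way by giving $Z$ to an active agent and passing links forward. If this gets stuck and the second way fails too, then the agent must have a cheap bundle. The same holds for any agent who would object to a slightly undersized bundle for the pivot. But an agent with a cheap bundle does not object.

\subsection{Two Sufficient Conditions}

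\begin{definition}
Let $\bW=(W_k)_{k\in A\cup\{j,0\}}$ be a partition of $M$ in which the pool holds only chores of payment $1$.
\begin{itemize}
\item $\bW$ has \emph{Type I} if $|W_0|=|D|+1$, $W_j=\emptyset$, and every $k\in A$ satisfies $c_k(W_k)\le\alpha w_k$ and $v(W_k)\ge w_k$.
\item $\bW$ has \emph{Type II} if $|W_0|=|D|$, $v(W_j)\ge\beta$, and every $k\in A$ satisfies $c_k(W_k)\le2w_k$ and $v(W_k)\ge\beta w_k$. When $|W_j|\ge2$, we also require $c_j(W_j)\le2$ and $p(W_k)\ge\beta w_k$ for all $k\in A$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:types}
No partition has Type I or Type II. Moreover, $v(Z)>1/3$.
\end{lemma}
\begin{proof}
Distribute the chores of the pool, one per agent, to $D\cup\{j\}$ for Type I and to $D$ for Type II. Consider an agent with at least two chores. For Type I, her cost per unit of weight is at most $\alpha$ for her own bundle and at least $1$ for every other bundle. For Type II the bounds are $2$ and $\beta$. Either way the allocation is $\alpha$-fair, contrary to our assumption.

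If $v(Z)\le1/3$, move $Z$ in $\bX$ to an active agent $k$ with $c_k(Z)=v(Z)$. Her cost is at most $w_k+4/3\le\alpha w_k$, which gives Type I.
\end{proof}

\subsection{Releasing a Chore from the Pool}

Type II requires the pool to give up one chore. We therefore derive a second partition $\bY$ from $\bX$. The pool passes its link to its successor. Whenever a chore $e$ arrives at an active agent $k$ who has a link and satisfies $p(P_k+e)\ge w_k$, she keeps $e$ and passes on her own link. Since successors form no cycle, this ends when some chore $e^*$ arrives at a node $q\in A\cup\{j\}$ that passes nothing on.

Let $\Lambda$ be the set of nodes that passed their link, including the pool. We complete $\bY$ by placing $e^*$ as follows.
\begin{enumerate}
\item[(a)] If $q\in A$, she keeps $e^*$. Here $q$ has no link, or $p(P_q+e^*)<w_q$.
\item[(b)] If $q=j$ and some $h\in A$ has $c_h(P_h+e^*)<\beta$, then one such $h$ gets $e^*$.
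\item[(c)] Otherwise the pivot keeps $e^*$. Here $c_k(P_k+e^*)\ge\beta$ for all $k\in A$.
\end{enumerate}
Thus $Y_j=Z$ in cases (a) and (b), and $Y_j=Z+e^*$ in case (c). An agent $k\in A\setminus\Lambda$ with a link still holds it in $\bY$, and we put $Q_k=Y_k-e_k$.

\begin{lemma}\label{lem:Y}
The partition $\bY$ has $|Y_0|=|D|$ and the following properties.
\begin{enumerate}
\item[(1)] Every $k\in A$ has $p(Y_k)\ge w_k$ and $c_k(Y_k)\le w_k+1$.
\item[(2)] If $k\in A\setminus\Lambda$ has a link, then $P_k\subseteq Q_k$ and $c_k(Q_k)\le w_k$. If also $c_k(Q_k)\ge\beta w_k$, then $p(Q_k)=c_k(Q_k)$.
\item[(3)] $c_j(Y_j)=p(Y_j)\le v(Y_j)<\beta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Before $e^*$ is placed, every active agent $k$ holds $P_k$ and at most one more MPB chore, with total payment at least $w_k$. So (1) and (2) need checking only for the agent who gets $e^*$. In case (a), $e^*$ is MPB for $q$, and either $Y_q=P_q+e^*$, or $Y_q=P_q+e^*+e_q$ with $p(P_q+e^*)<w_q$. In case (b), $c_h(Y_h)<\beta+1$, and $c_h(Q_h)<\beta\le\beta w_h$ if $Q_h$ is defined. This proves (1) and (2).

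All chores of $Y_j$ are MPB for the pivot, so $c_j(Y_j)=p(Y_j)\le2$. If $v(Y_j)\ge\beta$, then $\bY$ has Type II. This proves (3).
\end{proof}

\subsection{The Reallocation Algorithm}

Fix an agent $i\in A$ with $c_i(Y_j)=v(Y_j)$. Adding $Z$ to her bundle in $\bX$ cannot give Type I, so
\begin{equation}\label{eq:over}
c_i(X_i\cup Z)>\alpha w_i.
\end{equation}
Since $c_i(P_i\cup Z)<w_i+\beta$, she has a link $e_i$.

\begin{definition}[Receivers]
An agent $o\in A$ is a \emph{receiver of the first kind} if
\[
c_o(Y_j)<\beta\quad\text{and}\quad c_o(Y_j)\le v(Y_j)+1/3.
\]
An agent $o\in A\setminus\{i\}$ is a \emph{receiver of the second kind} if
\[
c_o(e_i)<\beta\quad\text{and}\quad c_o(e_i)\le p(e_i)+1/3.
\]
\end{definition}

Agent $i$ is a receiver of the first kind. Given a receiver and her kind, Algorithm~\ref{alg:push} tries to build a partition of Type I. Every run starts afresh from $\bX$. It terminates because successors form no cycle.

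\begin{algorithm}[ht]
\caption{Passing links from a receiver}\label{alg:push}
\KwIn{The partition $\bX$ and a receiver $o$ of a given kind}
$\bW\gets\bX$\;
\eIf{the kind is the first}{move $Z$ from $j$ to $o$\;}{move $Z$ from $j$ to $i$, and move $e_i$ from $i$ to $o$\;}
$k\gets o$\;
\While{$k=0$, or $k\in A$ still holds her link and $c_k(W_k)>\alpha w_k$}{
  move $e_k$ from $k$ to $\sigma(k)$\;
  $k\gets\sigma(k)$\;
}
\KwOut{The partition $\bW$ and the node $k$ at which the run ends}
\end{algorithm}

A node that gives up its link during a run is a \emph{giver} of that run. In a run of the second kind this includes $i$. The run of the first kind with $o=i$ is called the \emph{basic run}.

\begin{example}
Let $w_i=1$, $\sigma(i)=j$ and $Y_j=Z$, and let each of $Z$, $P_i$ and $e_i$ cost $4/5$ to agent $i$. She cannot keep all three, since $12/5>\alpha$. The basic run passes $e_i$ to the pivot and gets stuck. None of the three pieces has value $\beta$. However, if the pivot simply keeps $Z$, the envy ratio of $i$ toward her is only $2$. An objection can come only from an agent with a higher cost per unit of weight.
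\end{example}

\subsection{Analysis of the Algorithm}

We first show that giving up a link never makes a bundle too small.

\begin{lemma}\label{lem:giver}
Let $k\in A$ be a giver, and let $S$ be the set she received just before giving up her link. Then
\[
c_k(S)\le1,\qquad p(P_k)+c_k(S)+p(e_k)>\alpha w_k,\qquad v(P_k\cup S)\ge w_k.
\]
\end{lemma}
\begin{proof}
Either $S$ was given to a receiver and $c_k(S)<\beta$, or $S$ is a single MPB chore of $k$. This gives the first inequality. The second is the loop condition or \eqref{eq:over}. It implies
\begin{equation}\label{eq:rest}
p(P_k)+c_k(S)>\alpha w_k-1\ge w_k+1/3.
\end{equation}
If $c_k(S)\le v(S)+1/3$, then $v(P_k\cup S)\ge p(P_k)+v(S)\ge w_k$. This covers a chore received inside the loop, the chore $e_i$ given to a receiver of the second kind, and the set $Z$ when $Y_j=Z$.

It remains to treat $S=Z$ in case (c). Then $k$ is a receiver of the first kind, so $c_k(Z)+c_k(e^*)<\beta$. Case (c) also gives $p(P_k)+c_k(e^*)\ge\beta$. Hence $p(P_k)>c_k(Z)$, and \eqref{eq:rest} yields
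\[
p(P_k)>\frac{\alpha w_k-1}{2}\ge w_k-\frac13.
\]
Since $v(Z)>1/3$, we get $v(P_k\cup Z)\ge w_k$.
\end{proof}

\begin{lemma}\label{lem:end}
Every run ends at the pivot, or it is of the second kind and ends at $i$ with $c_i(W_i)>\alpha w_i$. In particular, $o$ is a giver. Moreover, no giver belongs to $\Lambda$.
\end{lemma}
\begin{proof}
At the end of a run the pool holds $|D|+1$ chores of payment $1$. By Lemma~\ref{lem:giver}, every active agent $k$ has $v(W_k)\ge w_k$. Unless the run ends at $k$, her bundle consists of $P_k$ and a set that costs her at most $1$. So a run that ends at $k\in A$ with $c_k(W_k)\le\alpha w_k$ gives Type I, which is impossible. An active agent $k$ who has no link in $\bX$ would end with cost at most $w_k+1\le\alpha w_k$. The only other active agent at whom the loop can stop with cost above this bound is $i$, in a run of the second kind. This proves the first claim.

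We prove the last claim for runs of the first kind, and then for those of the second kind. In the latter case we already know from the basic run that $i\notin\Lambda$. Suppose that some giver lies in $\Lambda$. From there the run follows the successors in $\Lambda$. By the first claim it cannot end inside $\Lambda$, so it delivers $e^*$ to $q$.

Suppose that $q\in A$. If $q=i$ and the run is of the second kind, her cost is $p(P_i+e^*)+c_i(Z)<w_i+\beta$. Otherwise her cost is $c_q(X_q+e^*)=c_q(Y_q)\le w_q+1$. So the run ends at $q$ with cost at most $\alpha w_q$, contrary to the first claim.

Hence $q=j$, and the run ends with $W_j=\{e^*\}$. In case (b), move $e^*$ to $h$, whose cost becomes less than $\beta+1$. In case (c), move $e^*$ to the agent $k$ who holds $Z$. Her bundle becomes $P_k\cup Y_j$, which costs her less than $w_k+\beta$. Both moves give Type I, a contradiction.
\end{proof}

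Thus all givers are active agents who hold their links in $\bY$ as well. We can therefore repeat the moves of a run in $\bY$ and look for Type II.

\begin{lemma}\label{lem:links}
Every giver $k$ satisfies $10/21<p(e_k)<\beta$. Moreover, $v(Y_j)>10/21$.
\end{lemma}
\begin{proof}
Suppose that $p(e_k)\ge\beta$. Start from $\bY$ and make the moves of the run, with $Y_j$ in place of $Z$. Stop when $k$ gives up $e_k$, and hand this chore to the pivot. She then holds a single chore, of value at least $\beta$.

Each giver $k'$ so far holds $Q_{k'}$ and a set that costs her at most $1$. By Lemma~\ref{lem:Y}(2), her cost is at most $w_{k'}+1\le 2w_{k'}$. Her bundle contains the set $P_{k'}\cup S$ of Lemma~\ref{lem:giver}, so its value is at least $w_{k'}$. All other active agents keep their bundles from $\bY$. This is Type II, a contradiction. Hence $p(e_k)<\beta$.

It follows that every giver received a set $S$ that costs her less than $\beta$. Lemma~\ref{lem:giver} now gives
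\[
p(e_k)>\alpha w_k-w_k-\beta\ge\alpha-1-\beta=10/21.
\]
Similarly, \eqref{eq:over} gives $v(Y_j)=c_i(Y_j)\ge c_i(Z)>\alpha w_i-w_i-p(e_i)>10/21$.
\end{proof}

The next lemma says that receivers have cheap bundles.

\begin{lemma}\label{lem:cheap}
Every receiver $o$ satisfies $c_o(Q_o)<\beta w_o$ and $c_o(Y_o)<2\beta w_o$.
\end{lemma}
\begin{proof}
Follow the run from $o$. If it ends at $i$, continue along the basic run. This gives a path of successors $o=k_1,\dots,k_r$ with $\sigma(k_r)=j$. Each $k_\ell$ is a giver in one of the two runs, so it lies in $A\setminus\Lambda$. For $2\le\ell\le r$ we have
\begin{equation}\label{eq:full}
p(P_{k_\ell}+e_{k_{\ell-1}})\ge w_{k_\ell}.
\end{equation}
Within a run, this is Lemma~\ref{lem:giver} applied to a set of MPB chores. Where the two runs meet we have $k_\ell=i$, and Lemma~\ref{lem:end} shows that the left side exceeds $\alpha w_i-c_i(Z)>w_i$.

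Suppose that $c_o(Q_o)\ge\beta w_o$. In $\bY$, move every link $e_{k_\ell}$ to $\sigma(k_\ell)$. We check the bundles that change.
\begin{itemize}
\item Agent $o$ holds $Q_o$. By Lemma~\ref{lem:Y}(2), its payment is at least $\beta w_o$ and her cost is at most $w_o$.
\item For $\ell\ge2$, agent $k_\ell$ holds $Q_{k_\ell}+e_{k_{\ell-1}}$. Its payment is at least $w_{k_\ell}$ by \eqref{eq:full}, and her cost is at most $w_{k_\ell}+1$.
\item The pivot holds $Y_j+e_{k_r}$. These are MPB chores for her, with total cost below $2\beta$. By Lemma~\ref{lem:links}, their value exceeds $20/21>\beta$.
\end{itemize}
This is Type II, a contradiction. Therefore $c_o(Q_o)<\beta w_o$, and
\[
c_o(Y_o)=c_o(Q_o)+p(e_o)<\beta w_o+\beta\le2\beta w_o.\qedhere
\]
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Every instance with additive costs and arbitrary positive weights has a $7/3$-fair, and hence $7/3$-WEFX, allocation.
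\end{theorem}
\begin{proof}
By Lemma~\ref{lem:generic}, it suffices to contradict the assumption of this section. Lemma~\ref{lem:cheap} gives $p(P_i)\le c_i(Q_i)<\beta w_i$. Together with \eqref{eq:over},
\[
v(Y_j)+p(e_i)\ \ge\ c_i(Z)+p(e_i)\ >\ (\alpha-\beta)w_i\ \ge\ \frac{31}{21}\ >\ \frac{72}{49}=2\beta^2.
\]
So $v(Y_j)>\beta^2$ or $p(e_i)>\beta^2$. We will use that $\alpha\beta^2=2\beta$ and $\beta-\beta^2<1/3$.

\smallskip
\emph{Case 1: $v(Y_j)>\beta^2$.} Take $\bY$ and give one chore of the pool to each agent of $D$. Every agent of $A\cup\{j\}$ has cost at most twice her weight. Every bundle other than $Y_j$ has payment at least the weight of its owner. Since this allocation is not $\alpha$-fair, some $o\in A$ satisfies
\[
2\ge\frac{c_o(Y_o)}{w_o}>\alpha\cdot c_o(Y_j).
\]
Hence $\beta^2<v(Y_j)\le c_o(Y_j)<\beta$, and $o$ is a receiver of the first kind. But $c_o(Y_o)>\alpha\beta^2w_o=2\beta w_o$, contradicting Lemma~\ref{lem:cheap}.

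\smallskip
\emph{Case 2: $p(e_i)>\beta^2$.} Change $\bY$ so that $i$ holds $Q_i\cup Y_j$ and the pivot holds $\{e_i\}$. Again give one chore of the pool to each agent of $D$. Only active agents can now hold two or more chores. The bundle of $i$ contains $P_i\cup Z$, so its value is at least $w_i$ by Lemma~\ref{lem:giver}. It costs her less than $\beta w_i+\beta\le2\beta w_i$.

As in Case 1, $\alpha$-fairness can fail only toward the pivot. It does not fail for $i$, because $2\beta=\alpha\beta^2<\alpha\cdot c_i(e_i)$. So some $o\in A\setminus\{i\}$ satisfies
\[
2\ge\frac{c_o(Y_o)}{w_o}>\alpha\cdot c_o(e_i).
\]
Hence $\beta^2<p(e_i)\le c_o(e_i)<\beta$, and $o$ is a receiver of the second kind. Again $c_o(Y_o)>2\beta w_o$, contradicting Lemma~\ref{lem:cheap}.
\end{proof}

\section{Conclusion and Open Problems}

We have shown that additive chores admit $7/3$-WEFX allocations for arbitrary weights, and $2$-WEFX allocations of all but one chore. The best ratio for complete allocations thus lies between about $1.272$~\cite{SHY24} and $7/3$. The natural next question is whether $2$ is achievable with every chore allocated. In our proof, the whole loss beyond $2$ comes from the pivot. A constant below $2$ would be new even for equal weights. It would also be interesting to replace the fixed point by an efficient procedure, as has been done with ratio $3+\varepsilon$ in the unweighted setting~\cite{Mur26,QFLLC26}.

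\end{document}
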